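\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A barrier for the isometric flow of $\Gtwo$-structures with small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwivedi, Gianniotis, and Karigiannis proved that the isometric flow of $\Gtwo$-structures on a compact manifold exists for all time and converges if the initial entropy is small. We give a short proof of this theorem by the maximum principle. We write the flow as a heat flow of unit spinors $u$, and compare $u$ with the solution $v$ of the linear heat equation with the same initial value. We show that small entropy forces $|v|^2 \geq \frac34$. The function $3-2|u-2v|^2$ is then a positive barrier, which bounds the torsion for all time and makes the energy integrable in time. Smooth convergence to a torsion-free $\Gtwo$-structure follows. The proof uses no monotonicity formula, blow-up argument, or compactness theorem for flows.
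\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

A Riemannian metric on a spin $7$-manifold is induced by many $\Gtwo$-structures, and one can look among them for a structure with as little torsion as possible. The \emph{isometric flow} does this by gradient descent for the $L^2$ norm of the torsion, with the metric held fixed. It was introduced by Grigorian~\cite{Gri17}, and its short time existence is due to Bagaglini~\cite{Bag}. Its analytic theory was developed by Grigorian~\cite{Gri19} and by Dwivedi--Gianniotis--Karigiannis~\cite{DGK}, and Loubeau--S\'a Earp~\cite{LS} extended it to other structure groups.

The main convergence result of~\cite{DGK} is the low entropy theorem~\cite[Theorem 5.15]{DGK}. It says that, given a compact $(M^7,g)$ and $\delta,\sigma>0$, if a $\Gtwo$-structure inducing $g$ has small enough entropy at scale $\sigma$, then its flow exists for all time and converges smoothly. The torsion $T$ of the limit satisfies $\Div T=0$, $|T|<\delta$, and $|\nabla^kT|\leq C_k(g)$ for all $k\geq1$. The proof combines Shi-type estimates, a compactness theorem, an almost monotonicity formula based on Hamilton's matrix Harnack estimate, a blow-up argument, an interpolation lemma, and a convexity estimate for the energy. Dwivedi--Loubeau--S\'a Earp~\cite{DLS} follow the same route for $\mathrm{Spin}(7)$-structures. Monotonicity and $\varepsilon$-regularity also underlie the convergence theorems for general $H$-structures of Fadel--Loubeau--Moreno--S\'a Earp~\cite{FLMS} and Fadel--Loubeau~\cite{FL}.

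Here we replace all of these tools with one identity. In terms of a unit spinor $u$, the flow is $(\partial_t-\Delta)u=|\nabla u|^2u$. If $v$ solves $(\partial_t-\Delta)v=0$ with the same initial value, then $H=3-2|u-2v|^2$ satisfies
\begin{equation} \label{eq:identity}
(\partial_t-\Delta)H=|\nabla u|^2\big(H+8|v|^2-5\big)+4|\nabla(u-2v)|^2.
\end{equation}
When $|v|^2\geq\frac34$, the right hand side is at least $|\nabla u|^2(H+1)$, which is enough to absorb the bad term in the Bochner formula for $u$. Entropy is needed only to bound $|v|$ from below, and that is a linear problem. The paper is organized as follows.

In \S\ref{sec:prelim} we pass to spinors and state the textbook facts that we use. We rely on no result of~\cite{DGK}.

In \S\ref{sec:barrier} we prove~\eqref{eq:identity} (Lemma~\ref{lem:barrier}) and deduce a gradient estimate (Proposition~\ref{prop:gradient}).

In \S\ref{sec:entropy} we bound $|v|$ from below (Lemma~\ref{lem:linear}) and prove the low entropy theorem (Theorem~\ref{thm:main}). The limit turns out to be torsion-free, so the entropy threshold does not depend on $\delta$. We do not treat the results of~\cite{DGK} on singularities of the flow.

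\textbf{Note.} Several ingredients are borrowed. The semilinear form of the flow is due to Grigorian~\cite{Gri17}, in the language of octonions, and spinors were used for it in~\cite{Bag}. Dividing the energy density by a positive function of the map is the classical way to estimate harmonic maps into a hemisphere, as in Choi~\cite{Choi}; see~\cite[\S3]{Liu} for a parabolic version. For the isometric flow, Grigorian~\cite[\S8]{Gri19} applies the minimum principle to the component of $u$ along a \emph{fixed} parallel section, and integrates it to control the energy. Comparison with the linear heat flow, which stays near the target, is the starting point of the fixed point arguments of Koch--Lamm~\cite{KL} and Wang~\cite{Wang} for the harmonic map heat flow on $\mathbb R^n$ with rough data. The first half of Lemma~\ref{lem:linear} is a bundle version of the local Poincar\'e inequality of Bakry--\'Emery theory~\cite[\S4.7]{BGL}. That the limit is torsion-free also follows from~\cite{DGK} and the energy gap in~\cite[Proposition 2.11]{FLMS}. What is new, as far as we know, is the barrier $H$ and the proof that it gives.

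\textbf{Notation and Conventions.} The manifold $M$ is compact and without boundary. We take it to be connected, since components can be treated separately. Integrals over $M$ use the volume measure of the fixed metric $g$. Indices refer to a local orthonormal frame $e_1,\dots,e_7$, and repeated indices are summed. On any bundle with a connection we write $\Delta=\nabla_k\nabla_k$ and
\[
\Box=\partial_t-\Delta .
\]
The heat semigroup on functions is $P_t=e^{t\Delta}$. By the \emph{maximum principle} we mean that if $a$ is continuous on $M\times[0,t_1]$, $\Box f\geq af$, and $f(\cdot,0)\geq0$, then $f\geq0$. In particular, $\Box f\leq0$ implies $f(\cdot,t)\leq P_tf(\cdot,0)$.

\section{Preliminary Results on the Isometric Flow} \label{sec:prelim}

This section contains standard material. We recall the flow and the entropy, rewrite them in terms of spinors, and record two facts about the resulting equation.

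\subsection{Review of the flow and the entropy}

Let $\varphi$ be a $\Gtwo$-structure inducing $g$, and let $\psi=\star\varphi$. The torsion $T=T_\varphi$ and its divergence are defined by
\begin{equation} \label{eq:torsion}
\nabla_p\varphi=T_{pm}\,e_m\hk\psi,\qquad (\Div T)_m=\nabla_pT_{pm}.
\end{equation}
The \emph{isometric flow} starting at $\varphi_0$ is
\begin{equation} \label{eq:flow}
\partial_t\varphi=\Div T\hk\psi,\qquad \varphi(0)=\varphi_0.
\end{equation}
Variations of the form $X\hk\psi$ change neither the metric nor the orientation~\cite{Kar}, so both are constant along~\eqref{eq:flow}.

\begin{defn}[{\cite[Definition 5.5]{DGK}}]
The \emph{entropy} of $\varphi$ at scale $\sigma>0$ is
\[
\lambda(\varphi,\sigma)=\sup_{x\in M,\ 0<t\leq\sigma}\ t\,\big(P_t|T_\varphi|^2\big)(x).
\]
\end{defn}

In~\cite{DGK} the quantity $(P_t|T_\varphi|^2)(x)$ is written as the integral of $|T_\varphi|^2$ against the backwards heat kernel based at $(x,t)$.

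\subsection{The flow of unit spinors}

We use the following description of $\Gtwo$-structures; see~\cite[\S2]{CN} and~\cite[\S4]{ACFH}. The structure $\varphi_0$ determines an orientation and a spin structure, and hence a real spinor bundle $S$ of rank $8$ with a metric connection $\nabla$. Clifford multiplication by vectors is parallel and skew-adjoint, with $X\cdot X\cdot u=-|X|^2u$, and the volume form acts as a constant $\pm1$. For a suitable choice of the sign of Clifford multiplication, the formula
\[
\Phi(u)_{ijk}=\langle e_i\cdot e_j\cdot e_k\cdot u,u\rangle\qquad(i,j,k\text{ distinct})
\]
defines a double covering from the unit sphere bundle of $S$ onto the bundle of $\Gtwo$ $3$-forms with the given metric and orientation. Moreover, $\varphi_0=\Phi(u_0)$ for a global unit spinor $u_0$.

\begin{lemma} \label{lem:spinor}
If $u$ is a unit spinor field, then $|T_{\Phi(u)}|^2=4|\nabla u|^2$. The smooth solutions of~\eqref{eq:flow} are exactly the families $\Phi(u(t))$, where $u(t)$ is a smooth family of unit spinors solving
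\begin{equation} \label{eq:spinorflow}
\Box u=|\nabla u|^2u,\qquad u(0)=u_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\Phi(u)$. The map $X\mapsto X\cdot u$ is an isometry from $TM$ onto $u^\perp$. Because the volume form acts as $\pm1$, we have $\psi_{mijk}=\pm\langle e_m\cdot e_i\cdot e_j\cdot e_k\cdot u,u\rangle$ for distinct indices, with one fixed sign. The fibre derivative of $\Phi$ is given by
\[
d\Phi_u(e_m\cdot u)_{ijk}=\big\langle(e_ie_je_ke_m-e_me_ie_je_k)\cdot u,u\big\rangle .
\]
Now $e_m$ commutes with $e_ie_je_k$ if $m\in\{i,j,k\}$, and anticommutes with it otherwise. Hence
\begin{equation} \label{eq:dPhi}
d\Phi_u(X\cdot u)=c\,X\hk\psi
\end{equation}
for a constant $c=\pm2$. We have $\nabla_p\varphi=d\Phi_u(\nabla_pu)$ and $\nabla_pu\in u^\perp$, and $d\Phi_u$ is injective on $u^\perp$. So~\eqref{eq:torsion} and~\eqref{eq:dPhi} give
\[
c\,\nabla_pu=T_{pm}\,e_m\cdot u ,
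\]
and thus $|T|^2=4|\nabla u|^2$. Differentiating again, and using that $T_{pm}T_{pl}$ is symmetric in $m,l$, we get
\[
c\,\Delta u=\Div T\cdot u+c^{-1}T_{pm}T_{pl}\,e_m\cdot e_l\cdot u=\Div T\cdot u-c\,|\nabla u|^2u .
\]
By~\eqref{eq:dPhi}, this shows that $d\Phi_u(\Delta u+|\nabla u|^2u)=\Div T\hk\psi$. Since $\partial_t\Phi(u)=d\Phi_u(\partial_tu)$, a family of unit spinors with $u(0)=u_0$ solves~\eqref{eq:spinorflow} if and only if $\Phi(u)$ solves~\eqref{eq:flow}. Finally, every solution of~\eqref{eq:flow} lifts through the covering $\Phi$ to a family starting at $u_0$.
\end{proof}

From here until Theorem~\ref{thm:main}, we use only that $S$ is a Euclidean vector bundle with a metric connection and that $u_0$ is a smooth unit section.

\subsection{Short time existence and the Bochner formula}

For any time-dependent section $s$ of $S$ we have
\begin{equation} \label{eq:product}
\Box|s|^2=2\langle\Box s,s\rangle-2|\nabla s|^2 .
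\end{equation}
By the Ricci identity, $\Box\nabla s-\nabla\Box s$ is linear in $s$ and $\nabla s$, with coefficients given by the curvatures of $M$ and $S$ and their first derivatives. So there is a constant $K>0$, depending only on $g$ and $(S,\nabla)$, such that
\begin{equation} \label{eq:bochner}
\tfrac12\Box|\nabla s|^2\leq\langle\nabla\Box s,\nabla s\rangle-|\nabla^2s|^2+K\big(1+|\nabla s|^2\big)\qquad\text{whenever }|s|\leq1.
\end{equation}

\begin{prop} \label{prop:standard}
Equation~\eqref{eq:spinorflow} has a unique smooth solution $u$ on a maximal interval $[0,t_*)$, and $|u|=1$. If $|\nabla u|$ is bounded on $M\times[0,t_*)$, then $t_*=\infty$, and $\sup_{t\geq1}\|u(t)\|_{C^k}<\infty$ for every $k$.
\end{prop}

\begin{proof}
The equation is a semilinear heat equation, so it has a unique smooth solution for a short time~\cite[\S15.1]{Tay}. By~\eqref{eq:product} we have $\Box(|u|^2-1)=2|\nabla u|^2(|u|^2-1)$, so $|u|=1$ by the maximum principle.

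Suppose that $|\nabla u|$ is bounded. In local trivializations, each component of $u$ then solves the scalar heat equation with a bounded right hand side. The interior $L^p$ estimates~\cite[Chapter IV]{LSU} bound $u$ and $\nabla u$ in a parabolic H\"older space, and the interior Schauder estimates, applied repeatedly, bound all higher derivatives. These estimates are applied on cylinders of a fixed size, so they are uniform in $t$ away from $t=0$. If $t_*$ were finite, $u$ would therefore extend smoothly to $t=t_*$, and then beyond it.
\end{proof}

\section{A Barrier and a Gradient Estimate} \label{sec:barrier}

In this section we control the nonlinear flow by the linear one. Let $u$ be the maximal solution of~\eqref{eq:spinorflow}, and write $\rho=|\nabla u|^2$. Let $v$ be the solution on $M\times[0,\infty)$ of
\begin{equation} \label{eq:linear}
\Box v=0,\qquad v(0)=u_0 .
\end{equation}
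Throughout the section we assume that
\begin{equation} \label{eq:hyp}
|v|^2\geq\tfrac34\qquad\text{on }M\times[0,\infty).
\end{equation}

\subsection{The barrier}

\begin{lemma}[Barrier] \label{lem:barrier}
Assume~\eqref{eq:hyp}. Then on $M\times[0,t_*)$ the function $H=3-2|u-2v|^2$ satisfies
\begin{equation} \label{eq:barrier}
\Box H\geq\rho\,(H+1),\qquad 1\leq H\leq3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=u-2v$. Then $\Box z=\rho u$, and
\[
2\langle u,z\rangle=|u|^2+|z|^2-|u-z|^2=1+|z|^2-4|v|^2 .
\]
By~\eqref{eq:product},
\[
\Box H=-4\rho\langle u,z\rangle+4|\nabla z|^2=\rho\,\big(H+8|v|^2-5\big)+4|\nabla z|^2 ,
\]
which is~\eqref{eq:identity}. With~\eqref{eq:hyp} this gives $\Box H\geq\rho(H+1)$. In particular, $\Box(H-1)\geq\rho(H-1)$. At $t=0$ we have $z=-u_0$ and $H=1$, so $H\geq1$ by the maximum principle. The bound $H\leq3$ holds by definition.
\end{proof}

\begin{rmk}
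The inequality $H\geq1$ is equivalent to $\langle u,v\rangle\geq|v|^2$. It confines $u$ to a spherical cap whose centre $v/|v|$ moves with the linear flow. This centre equals $u_0$ at time zero, so $u_0$ need not be pointwise close to a parallel section.
\end{rmk}

\subsection{The gradient estimate}

\begin{prop}[Gradient estimate] \label{prop:gradient}
Assume~\eqref{eq:hyp}. Then for all $t\in(0,t_*)$ we have
\begin{equation} \label{eq:gradient}
|\nabla u|^2\leq9\Big(K+1+\frac1{2t}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $q=\sqrt{1+\rho}$. Then $|\nabla q|\leq|\nabla^2u|$ and $\frac12\Box\rho=q\,\Box q-|\nabla q|^2$. Since $\langle u,\nabla u\rangle=0$, we also have $\langle\nabla(\rho u),\nabla u\rangle=\rho^2$. Thus~\eqref{eq:bochner} gives $q\,\Box q\leq\rho^2+Kq^2$, and because $\rho\leq q^2$ we obtain
\begin{equation} \label{eq:q}
\Box q\leq(\rho+K)\,q .
\end{equation}
Fix $t_1\in(0,t_*)$, and let $m>0$ be the maximum of $\sqrt t\,q/H$ on $M\times[0,t_1]$. It is attained at a point $(x_0,t_0)$ with $t_0>0$. The function $\sqrt t\,q-mH$ is nonpositive and vanishes at $(x_0,t_0)$. Hence at that point, by~\eqref{eq:q} and~\eqref{eq:barrier},
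\[
0\leq\Box\big(\sqrt t\,q-mH\big)\leq\Big(\rho+K+\frac1{2t_0}\Big)mH-m\rho\,(H+1)=m\Big[\Big(K+\frac1{2t_0}\Big)H-\rho\Big].
\]
So $t_0\rho\leq(Kt_0+\frac12)H$ at $(x_0,t_0)$. As $H\geq1$, it follows that
\[
m^2=\frac{t_0(1+\rho)}{H^2}\bigg|_{(x_0,t_0)}\leq(K+1)t_1+\frac12 .
\]
At time $t_1$ we have $t_1\rho\leq m^2H^2\leq9m^2$ everywhere on $M$, which proves~\eqref{eq:gradient}.
\end{proof}

\section{Entropy, Long Time Existence, and Convergence} \label{sec:entropy}

We now show that small entropy implies~\eqref{eq:hyp}, and that~\eqref{eq:hyp} implies convergence. Recall that $L^2(S)$ has an orthonormal basis of smooth eigensections of $-\Delta$, that the spectrum is discrete and nonnegative, and that $\ker\Delta$ consists of the parallel sections. Let $\mu$ be the least positive eigenvalue.

\subsection{Small entropy controls the linear flow}

\begin{lemma} \label{lem:linear}
For every $\sigma>0$ there is an $\varepsilon>0$, depending only on $\sigma$, $g$, and $(S,\nabla)$, such that if
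\[
t\,P_t|\nabla u_0|^2\leq\varepsilon\qquad\text{on }M\times(0,\sigma],
\]
then the solution $v$ of~\eqref{eq:linear} satisfies~\eqref{eq:hyp}.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,\sigma]$ with $4\tau e^{2K\tau}\leq\frac14$, and let $\varepsilon\leq\tau$.

First consider $t\leq\tau$. Since $\Box|v|^2=-2|\nabla v|^2$, we have $|v|\leq1$. Then~\eqref{eq:bochner} gives $\Box(1+|\nabla v|^2)\leq2K(1+|\nabla v|^2)$, so
\[
1+|\nabla v|^2\leq G:=e^{2Kt}\big(1+P_t|\nabla u_0|^2\big).
\]
As $\Box G=2KG\geq0$, we get $\Box(|v|^2+2tG)\geq-2|\nabla v|^2+2G\geq0$. Therefore $|v|^2+2tG\geq1$, and
\[
1-|v|^2\leq2tG\leq2e^{2K\tau}(\tau+\varepsilon)\leq\tfrac14 .
\]

Now consider $t\geq\tau$. Let $p$ be the $L^2$-orthogonal projection of $u_0$ onto the parallel sections, which may be zero. Since $P_\tau$ preserves integrals,
\begin{equation} \label{eq:poincare}
\mu\int_M|u_0-p|^2\leq\int_M|\nabla u_0|^2=\int_MP_\tau|\nabla u_0|^2\leq\frac{\varepsilon\Vol(M)}{\tau}.
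\end{equation}
Let $A$ be the maximum of the scalar heat kernel at time $\tau$. Then
\[
P_t|u_0-p|^2\leq\max_MP_\tau|u_0-p|^2\leq\eta^2,\qquad\text{where }\eta=\Big(\frac{A\,\varepsilon\Vol(M)}{\mu\tau}\Big)^{1/2}.
\]
Both $|v-p|^2$ and the constant $(1-|p|)^2$ satisfy $\Box f\leq0$, and both are at most $|u_0-p|^2$ at time zero. So both are at most $\eta^2$ for $t\geq\tau$, and
\[
|v|\geq|p|-|v-p|\geq1-2\eta .
\]
Choosing $\varepsilon$ so small that $\eta\leq\frac1{16}$, we obtain $|v|^2\geq\frac{49}{64}>\frac34$.
\end{proof}

\subsection{Long time existence and convergence}

\begin{prop} \label{prop:convergence}
Assume~\eqref{eq:hyp}. Then the solution $u$ of~\eqref{eq:spinorflow} exists for all time and converges smoothly to a parallel unit section $u_\infty$.
\end{prop}

\begin{proof}
The function $|\nabla u|$ is bounded near $t=0$ by smoothness, and away from $t=0$ by Proposition~\ref{prop:gradient}. By Proposition~\ref{prop:standard} and the Arzel\`a--Ascoli theorem, $t_*=\infty$ and $\{u(t):t\geq1\}$ is precompact in $C^\infty$.

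Integrating~\eqref{eq:barrier} over $M$ gives $\frac d{dt}\int_MH\geq2\int_M\rho$. Since $1\leq H\leq3$, we deduce that
\begin{equation} \label{eq:integrable}
\int_0^\infty\!\!\int_M\rho\;dt\leq\Vol(M).
\end{equation}
Let $\xi$ be an eigensection with $-\Delta\xi=\nu\xi$, and set $a(t)=\int_M\langle u,\xi\rangle$ and $b(t)=\int_M\rho\langle u,\xi\rangle$. Then $a'+\nu a=b$ by~\eqref{eq:spinorflow}, so
\[
a(t)=e^{-\nu t}a(0)+\int_0^te^{-\nu(t-s)}b(s)\,ds .
\]
By~\eqref{eq:integrable} we have $b\in L^1(0,\infty)$. By dominated convergence, $a(t)$ has a limit as $t\to\infty$, and this limit is zero if $\nu>0$.

Thus all subsequential limits of $u(t)$ as $t\to\infty$ have the same eigensection expansion, and they lie in $\ker\Delta$. By precompactness, $u(t)$ converges in $C^\infty$ to a parallel section, which has unit length.
\end{proof}

The low entropy theorem now follows.

\begin{thm}[Low entropy convergence] \label{thm:main}
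Let $(M^7,g)$ be a compact Riemannian manifold and let $\sigma>0$. There exist $\varepsilon=\varepsilon(g,\sigma)>0$ and $C=C(g)$ with the following property. If $\varphi_0$ is a $\Gtwo$-structure inducing $g$ and
\[
\lambda(\varphi_0,\sigma)<\varepsilon ,
\]
then the isometric flow starting at $\varphi_0$ has a unique smooth solution for all $t\geq0$. It satisfies $|T_{\varphi(t)}|^2\leq C(1+t^{-1})$, and it converges smoothly as $t\to\infty$ to a torsion-free $\Gtwo$-structure $\varphi_\infty$ inducing $g$.

In particular, $\Div T_{\varphi_\infty}=0$, $|T_{\varphi_\infty}|<\delta$ for every $\delta>0$, and $\nabla^kT_{\varphi_\infty}=0$ for all $k\geq1$.
\end{thm}

\begin{proof}
The manifold $M$ has at most two orientations, each with finitely many spin structures. So up to isomorphism only finitely many spinor bundles $(S,\nabla)$ arise from $\Gtwo$-structures inducing $g$. Let $\varepsilon$ be the least of the corresponding constants in Lemma~\ref{lem:linear}, and let $K$ be the largest of the constants in~\eqref{eq:bochner}.

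Write $\varphi_0=\Phi(u_0)$. By Lemma~\ref{lem:spinor}, we have $tP_t|\nabla u_0|^2\leq\frac14\lambda(\varphi_0,\sigma)<\varepsilon$ for $0<t\leq\sigma$, so~\eqref{eq:hyp} holds by Lemma~\ref{lem:linear}. By Proposition~\ref{prop:convergence}, the solution $u(t)$ of~\eqref{eq:spinorflow} exists for all time and converges smoothly to a parallel unit spinor $u_\infty$. By Lemma~\ref{lem:spinor}, $\varphi(t)=\Phi(u(t))$ is the unique solution of~\eqref{eq:flow}, and~\eqref{eq:gradient} gives the bound on its torsion. It converges smoothly to $\varphi_\infty=\Phi(u_\infty)$, and $|T_{\varphi_\infty}|=2|\nabla u_\infty|=0$.
\end{proof}

\begin{rmk}
It is shown in~\cite[Corollary 5.16]{DGK} that if the infimum of $\lambda(\cdot,\sigma)$ over the $\Gtwo$-structures inducing $g$ is zero, then one of them is torsion-free. The authors ask whether this can be proved without the flow. The computation~\eqref{eq:poincare} does so. If no torsion-free $\Gtwo$-structure induces $g$, then none of the finitely many spinor bundles has a nonzero parallel section. Hence $p=0$, and~\eqref{eq:poincare} with $\tau=\sigma$ and $\varepsilon=\frac14\lambda(\varphi_0,\sigma)$ gives $\lambda(\varphi_0,\sigma)\geq4\mu\sigma$ for every $\varphi_0$, where $\mu>0$ takes only finitely many values.
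\end{rmk}

\end{document}
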